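\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Nil}{\mathcal{N}il}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title{The nilpotent filtration and control of fusion at the prime 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a subgroup of odd index in a finite group $G$ of $2$--rank $r$. We prove that $H$ controls $2$--fusion in $G$ as soon as restriction in mod $2$ cohomology is an isomorphism modulo $\Nil_{r+1}$, the category of $(r+1)$--nilpotent unstable modules. The bound is best possible for every $r$. This is the $2$--primary counterpart of the theorem of Benson, Grodal and Henke that an $F$--isomorphism suffices at odd primes. We also show that their statement holds unchanged at $2$, unless $G$ contains a Sylow $2$--subgroup of some $SU_3(2^t)$.

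The proof rests on finding the first degree in which an irreducible representation of a group of automorphisms occurs in the cohomology of a $2$--central group. This calculation proves Kuhn's Conjecture C. It also shows that, for any $2$--group $P$, each irreducible $\F_2[Out(P)]$--module attains full Krull dimension in one of the layers $\bar R_dH^*(P)$ with $d \leq \rk(P)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, and write $H^*(G)$ for the mod $p$ cohomology of a finite group $G$. As an unstable module over the Steenrod algebra, $H^*(G)$ has a finite nilpotent filtration. The top layer is Quillen's approximation to $H^*(G)$, and is determined by the elementary abelian $p$--subgroups. The lower layers record the low dimensional cohomology of their centralizers.

Cohomology sees a great deal of the $p$--local structure of a group. If $P$ is a $p$--group, every irreducible $\F_p[Out(P)]$--module is a composition factor of $H^*(P)$ \cite{ds,hk}. If $H<G$ induces an isomorphism in cohomology, then $H$ controls $p$--fusion in $G$ \cite{mislin}. How far down the filtration must one go to see these things?

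For odd $p$ the top layer is enough. For automorphisms this is a theorem of N.~Kuhn \cite{kuhn}. For fusion in a subgroup of index prime to $p$, it is a theorem of D.~Benson, J.~Grodal and E.~Henke \cite{bgh}. Both statements fail for the quaternion group $Q_8$, and an example in \cite{bgh} shows that no fixed number of layers will do when $p=2$.

Kuhn traced the difficulty with automorphisms to $2$--central groups, those whose involutions are all central. He reduced the main problem of \cite{kuhn} to the following statement, whose notation is recalled in \S\ref{notation}. \\

\noindent{\bf Conjecture C} \cite{kuhn} \ For a $2$--central group $Q$ with $V = \Omega_1(Q)$, each irreducible $\F_2[Out_0(Q)]$--module embeds in the algebra of primitives $P_VH^*(Q)$. \\

In this paper we answer the question above at the prime $2$, for both automorphisms and fusion. The layers $0,1,\dots,r$ suffice, where $r$ is the $2$--rank, and for every $r$ there are groups for which fewer do not. The only reason ever to go below the top layer is the presence of the Sylow $2$--subgroups of the groups $SU_3(2^t)$, which appear in \cite{kuhn} as a family of examples. Conjecture C is proved on the way.

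\section{Main results}

\subsection{Notation} \label{notation}
All groups are finite, $k$ is an algebraic closure of $\F_p$, and $H<G$ allows equality. The letter $V$ denotes an elementary abelian $p$--group, and $\rk(G)$ is the largest rank of such a subgroup of $G$.

A $p$--group $Q$ is {\em $p$--central} if its elements of order $p$ are central. In this case let $V = \Omega_1(Q)$, let $Aut_0(Q)$ be the group of automorphisms fixing $V$ pointwise, and let $Out_0(Q)$ be its image in $Out(Q)$. Multiplication $V \times Q \ra Q$ makes $H^*(Q)$ an $H^*(V)$--comodule, with primitives $P_VH^*(Q)$. These contain the image of inflation from $Q/V$.

We write $\Nil_d$ for the localizing category of unstable modules generated by $d$--fold suspensions. A map is an {\em isomorphism modulo $\Nil_d$} if its kernel and cokernel lie in $\Nil_d$. For restriction maps, the isomorphisms modulo $\Nil_1$ are the $F$--isomorphisms. As in \cite{kuhn}, $\bar R_dM$ is the nilclosure of the $d$th desuspended layer of the nilpotent filtration of $M$.

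A subgroup $H<G$ {\em controls the fusion} of a $p$--subgroup $Q<H$ if every $g \in G$ with $gQg^{-1}<H$ lies in $HC_G(Q)$. A subgroup of index prime to $p$ {\em controls $p$--fusion} if this holds for all $Q$.

Let $G_t$ be a Sylow $2$--subgroup of $SU_3(q)$, where $q=2^t$. It is the central extension of $\F_{q^2}$ by $\F_q$ whose squaring map is $y \mapsto y^{q+1}$. Thus $G_1 = Q_8$, and $G_t$ has rank $t$. When $p=2$, define
$$ \delta(G) = \max \Big\{ \sum_{i=1}^m \lceil t_i/2 \rceil \ \Big| \ G_{t_1} \times \dots \times G_{t_m} \text{ embeds in } G \Big\},$$
where $m=0$ is allowed. When $p$ is odd, put $\delta(G)=0$. In all cases,
$$ \delta(G) \leq \rk(G).$$

\subsection{Control of fusion}

Here is our main theorem.

\begin{thm} \label{fusion thm} Let $H<G$ have index prime to $p$. The following are equivalent.

\noindent{\bf (a)} $H$ controls $p$--fusion in $G$.

\noindent{\bf (b)} $H^*(G) \ra H^*(H)$ is an isomorphism modulo $\Nil_{\delta(G)+1}$.

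\noindent{\bf (c)} For each elementary abelian $p$--subgroup $V<H$, the subgroup $H$ controls the fusion of $V$, and $H^d(C_G(V)) \ra H^d(C_H(V))$ is onto for $d \leq \min\{\delta(G), \rk(V)\}$.
\end{thm}

For odd $p$ this is \cite[Theorem A]{bgh}. For $p=2$ it gives the following.

\begin{cor} \label{fusion cor} Let $H<G$ have odd index, and let $r$ be the $2$--rank of $G$.

\noindent{\bf (a)} If restriction in mod $2$ cohomology is an isomorphism modulo $\Nil_{r+1}$, then $H$ controls $2$--fusion.

\noindent{\bf (b)} If no $G_t$ embeds in $G$, it is enough that restriction be an $F$--isomorphism.
\end{cor}

In (a), $\Nil_{r+1}$ cannot be replaced by $\Nil_r$ for any $r \geq 1$. Each $G_t$ is the Sylow subgroup of a group for which the conclusion of (b) fails. See \S\ref{examples section}.

When $\delta(G)=0$, one further layer removes the hypothesis on the index.

\begin{thm} \label{hom thm} Let $\phi: H \ra G$ be a homomorphism. Suppose that $p$ is odd, or that $p=2$ and no $G_t$ embeds in $G$. If $\phi^*$ is an isomorphism modulo $\Nil_2$, then $|\ker \phi|$ and $|G:\phi(H)|$ are prime to $p$, and $\phi(H)$ controls $p$--fusion. In particular $\phi^*$ is an isomorphism.
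\end{thm}

We do not determine how many layers are needed for subgroups of even index when $\delta(G)>0$. Example \ref{index example} shows that the number can be larger.

\subsection{Automorphisms of $2$--groups}

\begin{thm} \label{C thm} Let $Q$ be $2$--central, $V=\Omega_1(Q)$, and $A<Aut_0(Q)$. Every irreducible $\F_2[A]$--module embeds in $P_VH^d(Q)$ for some $d \leq \delta(Q)$. In particular, Conjecture C is true.
\end{thm}

The exact degree of first occurrence is found in Proposition \ref{first occurrence prop}. For an irreducible $\F_p[Out(P)]$--module $S$, let $e_S$ be an associated primitive idempotent, and write $\dim$ for Krull dimension.

\begin{cor} \label{layer cor} Let $P$ be a $2$--group and $S$ an irreducible $\F_2[Out(P)]$--module. Then $\dim e_S\bar R_dH^*(P) = \rk(P)$ for some $d \leq \delta(P)$.
\end{cor}

By \cite[Proposition 2.6]{kuhn}, this implies that $\dim e_SH^*(P) = \rk(P)$, which is Conjecture A of that paper and goes back to \cite{mp}. The point of the corollary is the bound on $d$, which is again attained in every rank.

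\subsection{Permutation modules}

Both a subgroup and a representation of $Out(P)$ give rise to summands of permutation modules, and Theorem \ref{fusion thm} comes from a statement about all such summands. We write $M(Q)$ for the Brauer quotient of a $k[G]$--module $M$ at a $p$--subgroup $Q$.

\begin{thm} \label{module thm} Let $M$ be a direct summand of a finite dimensional permutation $k[G]$--module. Suppose that $H^*(G;M) \neq 0$, or that $M(Q)^{C_G(Q)} \neq 0$ for some $p$--subgroup $Q$. Then there are an elementary abelian $p$--subgroup $V<G$ and an integer $d \leq \min\{\delta(G),\rk(V)\}$ with
$$ H^d(C_G(V);M(V)) \neq 0.$$
\end{thm}

\subsection{Organization of the paper}
Earlier work is discussed in \S\ref{previous section}. In \S\ref{structure section} we describe the groups of automorphisms of a $2$--central group that fix its involutions. Theorem \ref{C thm} and Corollary \ref{layer cor} are proved in \S\ref{C section}, Theorem \ref{module thm} in \S\ref{module section}, and Theorems \ref{fusion thm} and \ref{hom thm} in \S\ref{fusion section}. The examples showing that the bounds are sharp are in \S\ref{examples section}.

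\section{Previous results} \label{previous section}

D.~Quillen \cite{quillen} showed that, for odd $p$, a group is $p$--nilpotent if restriction to a Sylow subgroup is an $F$--isomorphism. He noted that $Q_8<SL_2(3)$ is a counterexample at $2$. G.~Mislin \cite{mislin} proved that a cohomology isomorphism implies control of fusion at every prime. P.~Symonds \cite{sy2}, following an idea of G.~Robinson \cite{robinson}, reduced Mislin's theorem to a nonvanishing theorem for the cohomology of trivial source modules. A.~Hida \cite{hida} and T.~Okuyama \cite{okuyama} then proved that theorem algebraically.

Benson, Grodal and Henke \cite{bgh} extended Quillen's theorem to all subgroups of index prime to $p$, for $p$ odd. At $p=2$ they showed that abelian subgroups of exponent at most $4$ control fusion, and obtained a criterion in terms of Morava $E$--theory.

Mislin's theorem does give a version of Theorem \ref{fusion thm}(b), with $\delta(G)$ replaced by the length of the nilpotent filtration of $H^*(H)$. This is because the cokernel of restriction is a summand of $H^*(H)$. The general bounds for this length \cite{hls, k2} are, however, on the scale of the order of a Sylow subgroup. For the group $G_2$ of order $64$ the length is $14$ \cite[\S 6]{kuhn}, whereas $\delta(G_2)=1$.

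On the side of automorphisms, the occurrence of all irreducibles in $H^*(P)$ is proved in \cite{ds,hk,sy1}. Kuhn \cite{kuhn} proved the odd primary analogue of Corollary \ref{layer cor}, with $d=0$; see also \cite{hs}. He verified Conjecture C for products of groups of order at most $64$. We know of no later progress on that conjecture.

Several of our tools come from these sources. Following an irreducible through a spectral sequence in the lowest degree in which it occurs is in the spirit of T.~Diethelm and U.~Stammbach \cite{ds}. The use of trivial source modules follows \cite{robinson, sy2}, and Lemma \ref{invisible lemma} is essentially the easy half of the theorem of Symonds. The induction along normalizers in Lemma \ref{descent lemma} is related to arguments in \cite[\S 2]{bgh}.

Automorphisms of odd order that fix all involutions were studied by V.~Mazurov \cite{mazurov}, and groups with central involutions by R.~Griess \cite{griess}. We make no claim of novelty for the group theory in Lemmas \ref{coprime lemma} and \ref{quadratic lemma}, but we prove everything in the form needed.

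\section{Automorphisms of $2$--central groups} \label{structure section}

In this section $p=2$, the group $Q$ is $2$--central, and $V = \Omega_1(Q)$.

\subsection{Groups of odd order}

We use the standard facts about coprime action \cite[\S\S 5.2, 5.3]{gor}. If a group $O$ of odd order acts on a $2$--group $B$, then $B = [B,O]C_B(O)$, and $[B,O] = [B,O,O]$ is normal in $B$. If $B$ is abelian, the product is direct, and $O$ acts trivially on $B$ if it does so on $\Omega_1(B)$.

\begin{lem} \label{coprime lemma} Let $O<Aut_0(Q)$ have odd order, and put $N=[Q,O]$ and $K=C_Q(O)$. Then
$$ \Phi(Q)<K, \quad \Phi(N)<V, \quad [Q,N]<V, \quad [N,K]=1,$$
and $Q/K \simeq NV/V$ as $O$--modules.
\end{lem}

\begin{proof} We begin with a claim. Let $Z \lhd Q$ be centralized by $O$. Let $B=[B,O]$ be an $O$--invariant subgroup such that $BZ/Z$ is elementary abelian and central in $Q/Z$. Then
\begin{equation} \label{claim}
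 \Phi(B) < V \quad \text{and} \quad [Q,B]<V.
\end{equation}

The centralizer of $Z$ in $Q \rtimes O$ is normal and contains $O$, so it contains $N$, and hence $B$. Thus $B \cap Z$ is central in $B$, with elementary abelian quotient. Commutators in $B$ therefore have order at most $2$, so $B'<V$. As $O$ has no nontrivial fixed points on $B/B'$, we get $\Phi(B) < B \cap Z = B' < V$.

Now fix $g \in Q$. For $b \in B$, the element $[g,b]$ lies in $Z \cap N$, which is abelian and centralized by $B$. So $b \mapsto [g,b]$ is a homomorphism. It kills the central subgroup $\Phi(B)$, so its values have order at most $2$ and lie in $V$. This proves the claim.

Suppose that $O$ acts nontrivially on $\Phi(Q)$. Choose a chief series of $Q \rtimes O$ through $\Phi(Q)$. Let $Z_1 < \Phi(Q)$ be its first term on which $O$ acts nontrivially, let $Z$ be the preceding term, and put $B=[Z_1,O] \neq 1$. By (\ref{claim}), $g \mapsto [g,b]$ is a homomorphism $Q \ra V$ for each $b \in B$. So $\Phi(Q)$ centralizes $B$, and $B$ is abelian. Since $O$ fixes $\Omega_1(B)<V$, it acts trivially on $B$, a contradiction. Thus $\Phi(Q)<K$.

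Applying (\ref{claim}) with $Z=\Phi(Q)$ and $B=N$ gives $\Phi(N)<V$ and $[Q,N]<V$. For $c \in K$, the map $n \mapsto [c,n]$ is an $O$--invariant homomorphism $N \ra V$. It is trivial because $N=[N,O]$. Finally, $N' < N \cap V < N \cap K = N'$, so $Q/K \simeq N/N' \simeq NV/V$.
\end{proof}

\subsection{Anisotropic quadratic maps}

A quadratic map $s$ between $\F_2$--vector spaces is {\em anisotropic} if $s(y)=0$ only for $y=0$. Its polarization is the bilinear map $s(x+y)-s(x)-s(y)$.

\begin{lem} \label{quadratic lemma} Let $Y$ be a nontrivial irreducible $\F_2[A]$--module, for some group $A$, and let $s: Y \ra V'$ be an anisotropic quadratic map that is constant on $A$--orbits. Then, for some $q=2^t$, one can identify $Y$ with $\F_{q^2}$ in such a way that
$$ s(y) = \iota(y^{q+1})$$
for an injective additive map $\iota: \F_q \ra V'$. The group $A$ acts through the dihedral group of order $2(q+1)$ generated by $y \mapsto y^q$ and the multiplications by elements of norm $1$.
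\end{lem}

\begin{proof} There is no nonzero invariant linear form on $Y$. So an invariant quadratic form $Y \ra \F_2$ is determined by its polarization. Fix a nonzero invariant quadratic form $f$, for instance a coordinate of $s$. Its polarization $\beta$ is nondegenerate, since $Y$ is irreducible.

Let $\F$ be the finite field $\End_A(Y)$. The invariant bilinear forms are the forms $\beta(\theta x,y)$ with $\theta \in \F$. Taking adjoints with respect to $\beta$ is an automorphism $\theta \mapsto \bar \theta$ of $\F$ of order at most $2$. Let $\F_q$ be its fixed field. The symmetric invariant forms are those with $\theta \in \F_q$.

Each $\theta \in \F_q$ can be written as $\bar \mu \mu$, and then $f_\theta(y) = f(\mu y)$ is an invariant quadratic form with polarization $\beta(\theta x,y)$. So the invariant quadratic forms are exactly the $f_\theta$, and $f_\theta$ is additive in $\theta$. Define $\nu: Y \ra \F_q$ by
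$$ f_\theta(y) = \Tr_{\F_q/\F_2}(\theta \nu(y)).$$
For $c \in \F_q$ we have $f_\theta(cy) = f_{c^2\theta}(y)$, so $\nu(cy)=c^2\nu(y)$. The polarization $d\nu$ satisfies $\Tr(\theta\, d\nu(x,y)) = \beta(\theta x,y)$, so it is $\F_q$--bilinear and nondegenerate. Thus $\nu$ is an $A$--invariant quadratic form over $\F_q$.

Each coordinate of $s$ is one of the $f_\theta$, so $s = \iota \circ \nu$ with $\iota$ additive. Hence $\nu$ is anisotropic. An anisotropic form over $\F_q$ has dimension at most $2$, and the dimension is even because $d\nu$ is alternating and nondegenerate. So $\nu$ is the norm form of $\F_{q^2}$, whose isometry group is the stated dihedral group. The norm is onto, so $\iota$ is injective.
\end{proof}

\subsection{The structure theorem}

Let $A<Aut_0(Q)$, and let $A^\circ$ be the subgroup generated by its elements of odd order. Put
$$ E = \Omega_1(Z(Q/V)) \quad \text{and} \quad W = [E,A^\circ].$$
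Squaring defines an $A$--invariant anisotropic quadratic map $s: E \ra V$. Its polarization is the restriction of the commutator pairing $b: Q/V \times E \ra V$. Let $\bar A$ be the image of $A$ in $GL(W)$.

\begin{prop} \label{structure prop} The $\F_2[A]$--module $W$ is a direct sum of nontrivial irreducibles, each as in Lemma \ref{quadratic lemma}. Choose irreducible submodules $Y_1,\dots,Y_m$, one of each isomorphism type, and write $Y_i = \F_{q_i^2}$ with $q_i=2^{t_i}$. Then the following hold.

\noindent{\bf (a)} The kernel of $A \ra \bar A$ is a $2$--group. The group $\bar A$ has an abelian normal subgroup $\bar O$ of odd order, with elementary abelian $2$--quotient, and $W^{\bar O}=0$.

\noindent{\bf (b)} If $O<A$ has odd order and maps onto $\bar O$, then $Q/C_Q(O) \simeq W$.

\noindent{\bf (c)} The group $G_{t_1} \times \dots \times G_{t_m}$ embeds in $Q$.

\noindent{\bf (d)} The $A$--module $Y_1 \oplus \dots \oplus Y_m$ embeds in $H^1(Q/V)$.
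\end{prop}

\begin{proof} The group $A^\circ$ has no nontrivial $2$--quotient. Consequently $W=[W,A^\circ]$, and, if $W_0 = W^{A^\circ}$, then $A^\circ$ fixes no nonzero vector of $W/W_0$.

By invariance, $b(W_0,W)=0$. So $s$ is additive on $W_0$, and it induces an anisotropic quadratic map $W/W_0 \ra V/s(W_0)$. Let $Y$ be an irreducible submodule of $W/W_0$. It is nontrivial, so some coordinate of this quadratic map has a polarization that is nondegenerate on $Y$. The orthogonal complement of $Y$ is then a complementary submodule. Repeating the argument shows that $W/W_0$ is semisimple. By Lemma \ref{quadratic lemma}, $A^\circ$ acts on it through a group of odd order.

Suppose that $\alpha \in A^\circ$ acts trivially on $W/W_0$. For $w \in W$ write $\alpha w = w+w_0$. Then $s(w) = s(\alpha w) = s(w)+s(w_0)$, so $w_0=0$. Thus $A^\circ$ acts on $W$ itself through a group of odd order. As $W=[W,A^\circ]$, it follows that $W_0=0$. This proves the first assertion.

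(a) and (b). The group $\bar A$ embeds in a product of dihedral groups of orders $2(q_i+1)$. The image $\bar O$ of $A^\circ$ is its intersection with the product of the rotation subgroups, and has the stated properties. For any $O<A$ of odd order, Lemma \ref{coprime lemma} shows that $[Q,O]V/V < E$, and therefore
$$ Q/C_Q(O) \simeq [Q,O]V/V = [E,O] = [W,O].$$
This gives (b). It also shows that an element of odd order acting trivially on $W$ is trivial, which completes (a).

(c) The $Y_i$ are self dual and pairwise nonisomorphic, so they are orthogonal under $b$. Hence $s(\sum y_i) = \sum \iota_i(y_i^{q_i+1})$. Anisotropy forces $\sum \iota_i : \bigoplus \F_{q_i} \ra V$ to be injective. A central extension of one elementary abelian $2$--group by another is determined by its squaring map. So the preimage of $\bigoplus Y_i$ in $Q$ is the product of $\prod G_{t_i}$ with an elementary abelian group.

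(d) Choose $\lambda_i: V \ra \F_2$ with $\lambda_i b$ nonzero on $Y_i \times Y_i$. Then $y \mapsto \lambda_ib(-,y)$ is an equivariant embedding of $Y_i$ in $\Hom(Q/V,\F_2)$. The images are independent, being nonisomorphic.
\end{proof}

\subsection{Weights and lengths}

The {\em weights} of $(Q,A)$ are the characters $\bar O \ra k^\times$ that occur in $W \otimes k$. Let $\epsilon_i: \bar O \ra \F_{q_i^2}^\times \subset k^\times$ give the action on $Y_i$. It has order dividing $q_i+1$, and the weights are the characters $\epsilon_i^{\pm 2^j}$ with $j \geq 0$. They are nontrivial, and each element of $A$ either fixes or inverts each weight.

The {\em length} $\ell(\chi)$ of a character $\chi$ of $\bar O$ is the least number of weights whose product is $\chi$.

\begin{lem} \label{length lemma} {\bf (a)} Every character $\chi$ of $\bar O$ has $\ell(\chi) \leq \delta(Q)$.

\noindent{\bf (b)} Every irreducible $k[A]$--module factors through $\bar A$. For each $\chi$ there is exactly one irreducible $U_\chi$ containing $\chi$. Its restriction to $\bar O$ is the sum of the conjugates of $\chi$, each taken once.

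\noindent{\bf (c)} An element of $A$ of $2$--power order that fixes $\chi$ acts trivially on $U_\chi$.
\end{lem}

\begin{proof} (a) As $\bar O$ acts faithfully on $W$, we can write $\chi = \prod \epsilon_i^{a_i}$, and we may take $|a_i| \leq 2^{t_i-1}$. An integer $a$ with $|a| \leq 2^{t-1}$ is a sum of at most $\lceil t/2 \rceil$ terms $\pm 2^j$. This is clear for $t \leq 2$. For $t \geq 3$, write $a=4a'+c$ with $-1 \leq c \leq 2$, note that $|a'| \leq 2^{t-3}$, and use induction. Now apply Proposition \ref{structure prop}(c).

(b) A normal $2$--subgroup acts trivially on an irreducible module. Write $\bar A = \bar O \rtimes D$, and let $D_\chi$ be the stabilizer of $\chi$ in the $2$--group $D$. By Clifford theory, $U_\chi$ is induced from the extension of $\chi$ to $\bar O D_\chi$ that is trivial on $D_\chi$.

(c) Since $\bar A/\bar O$ is abelian, the element fixes every conjugate of $\chi$. So it preserves each of the one dimensional eigenspaces of $\bar O$, and acts trivially on it.
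\end{proof}

We put $\ell(U_\chi) = \ell(\chi)$. This is well defined, and $\ell(U^*)=\ell(U)$.

\section{Proof of Theorem \ref{C thm} and Corollary \ref{layer cor}} \label{C section}

We keep the notation of the last section.

\begin{prop} \label{first occurrence prop} Let $U$ be an irreducible $k[A]$--module, and let $d=\ell(U)$. Then $U$ is not a composition factor of $H^i(Q;k)$ for $i<d$, and $U$ embeds in the image of inflation $H^d(Q/V;k) \ra H^d(Q;k)$.
\end{prop}

\begin{proof} Let $U=U_\chi$. By the Schur--Zassenhaus theorem there is a subgroup $O<A$ mapping isomorphically onto $\bar O$. Put $K=C_Q(O)$, so that $Q/K \simeq W$. By Lemma \ref{coprime lemma}, $Q$ is the central product of $[Q,O]$ and $K$. So $Q/K$ acts trivially on $H^*(K)$, as does $O$. The spectral sequence of the extension is $O$--equivariant, with
$$ E_2^{i,j} = S^i(W^* \otimes k) \otimes H^j(K;k).$$
Its $\chi$--eigenspace vanishes in the columns $i<d$. Hence $\chi$ does not occur in $H^i(Q;k)$ for $i<d$, which is the first assertion. Moreover no differential hits the $\chi$--eigenspace of $E^{d,0}$. So inflation from $Q/K$ is injective on the $\chi$--eigenspace in degree $d$.

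Let $Y \subset H^1(Q/V) \subset H^1(Q)$ be the submodule of Proposition \ref{structure prop}(d). Since $Y=[Y,O]$, its elements vanish on $K$, and so $Y \subset H^1(Q/K)$. Every weight occurs in $Y \otimes k$. Choose $d$ eigenvectors in $Y \otimes k$ whose weights have product $\chi$. Their product is nonzero in the polynomial ring $H^*(Q/K;k)$, and therefore in $H^d(Q;k)$.

Let $B \subset H^d(Q;k)$ be the span of all $d$--fold products of elements of $Y \otimes k$. It lies in the image of inflation from $Q/V$. It is a module for $\bar A$, because $Y$ is. We have shown that its $\chi$--eigenspace is nonzero, so the $2$--group $D_\chi$ fixes a nonzero vector there. Frobenius reciprocity gives a nonzero map $U_\chi \ra B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C thm}] Let $S$ be an irreducible $\F_2[A]$--module. Then $S \otimes k$ is semisimple. If $U$ is one of its summands and $d = \ell(U)$, the proposition gives
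$$ \Hom_A(S,P_VH^d(Q)) \otimes k \neq 0.$$
By Lemma \ref{length lemma}(a), $d \leq \delta(Q)$. Conjecture C is the case $A=Aut_0(Q)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{layer cor}] Let $V<P$ have maximal rank. Then $Q=C_P(V)$ is $2$--central with $\Omega_1(Q)=V$. Let $Aut_0(P,V)$ be the group of automorphisms of $P$ fixing $V$ pointwise, with image $Out_0(P,V)$ in $Out(P)$, and put $W_P(V) = N_P(V)/Q$. We use the following result of Kuhn \cite[Theorem 2.8 and \S 8]{kuhn}: if $S$ is a composition factor of
$$ \Ind_{Out_0(P,V)}^{Out(P)} \big( P_VH^d(Q)^{W_P(V)} \big),$$
then $\dim e_S\bar R_dH^*(P) = \rk(P)$.

Let $S_0$ be an irreducible $Out_0(P,V)$--submodule of $S$. The kernel of $Aut_0(P,V) \ra Aut_0(Q)$ is a $2$--group, by Thompson's $A \times B$ lemma \cite[Corollary 6.6]{kuhn}. So $S_0$ is an irreducible module for the image. By Theorem \ref{C thm}, it embeds in $P_VH^d(Q)$ for some $d \leq \delta(Q) \leq \delta(P)$.

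For $\alpha \in Aut_0(P,V)$ and $n \in N_P(V)$, we have $\alpha(n) \in nQ$. So the actions of $Out_0(P,V)$ and $W_P(V)$ on $H^*(Q)$ commute. The $2$--group $W_P(V)$ therefore fixes a nonzero element of $\Hom_{Out_0(P,V)}(S_0,P_VH^d(Q))$, and $S_0$ embeds in the invariants. As $S$ is a quotient of the module induced from $S_0$, Kuhn's result applies.
\end{proof}

\section{Proof of Theorem \ref{module thm}} \label{module section}

In this section $p$ is any prime, and cohomology has coefficients in $k$ unless others are shown.

\subsection{Brauer quotients}

A {\em $p$--permutation module} is a summand of a finite dimensional permutation $k[G]$--module. For a $p$--subgroup $Q$, the Brauer quotient is
$$M(Q) = M^Q \Big/ \sum_{Q' \lneq Q} \tr_{Q'}^Q M^{Q'},$$
with projection $\Br_Q: M^Q \ra M(Q)$. We write $\PP(U)$ for the projective cover of an irreducible module $U$. The following facts about $p$--permutation modules are in \cite{broue} and \cite[\S\S 11, 27]{thevenaz}. \\

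\noindent{\bf (B1)} $M(Q)$ is a $p$--permutation module for $N_G(Q)/Q$, and $k[X](Q) = k[X^Q]$ for a $G$--set $X$. If $Q \lhd Q'$, then $M(Q)(Q') \simeq M(Q')$ as modules for $N_G(Q) \cap N_G(Q')$. \\

\noindent{\bf (B2)} If $M$ is indecomposable with vertex $P$, then $M(Q) \neq 0$ exactly when $Q$ is conjugate to a subgroup of $P$. In particular, a $p$--permutation module is projective if its Brauer quotients at all $Q \neq 1$ vanish. \\

\noindent{\bf (B3)} The indecomposables with vertex $P$ are the modules $M_{P,U}$, indexed by the irreducible $k[N_G(P)/P]$--modules $U$, where $M_{P,U}(P) = \PP(U)$. The module $M_{P,U}$ is a summand of $\Ind_{N_G(P)}^G \PP(U)$. It is a summand of $M$ if and only if $\PP(U)$ is a summand of $M(P)$. \\

\noindent{\bf (B4)} $\Br_Q(\tr_Q^G m) = \tr_Q^{N_G(Q)} \Br_Q(m)$ for $m \in M^Q$. \\

A fixed vector in a projective module is a trace from the trivial subgroup. So (B4) has the following consequence. \\

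\noindent{\bf (B5)} If $M(Q)$ is projective over $N_G(Q)/Q$ and has a nonzero fixed vector, then $M^G \neq 0$. \\

We call $M_{P,U}$ {\em visible} if $C_G(P)$ acts trivially on $U$.

\begin{lem} \label{invisible lemma} If $M=M_{P,U}$ is not visible, then $H^*(G;M)=0$, and $M(Q)^{C_G(Q)}=0$ for every $p$--subgroup $Q$.
\end{lem}

\begin{proof} Let $e \in k[N_G(P)/P]$ be a primitive idempotent for $U$. By (B3), $M$ is a summand of $k[G/P]e$, where $N_G(P)$ acts on $G/P$ from the right. The idempotent $e$ annihilates every irreducible on which $C_G(P)$ acts trivially. So it lies in the ideal generated by the elements $c-1$ with $c \in C_G(P)$.

It thus suffices to see that each such $c$ acts as the identity on $H^*(G;k[G/P])$ and on $k[(G/P)^Q]^{C_G(Q)}$. The first of these is $H^*(P)$, on which $c$ acts by conjugation. For the second, let $gP \in (G/P)^Q$. Then $Q<gPg^{-1}$, so $gcg^{-1} \in C_G(Q)$. Hence $gcP = (gcg^{-1})gP$ lies in the $C_G(Q)$--orbit of $gP$, and $c$ fixes each orbit sum.
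\end{proof}

\subsection{Reduction to a $p$--central vertex}

\begin{lem} \label{descent lemma} Let $M=M_{P,U}$ be visible. Among the elementary abelian subgroups of $P$ of rank $\rk(P)$, choose $V$ with $R = C_P(V)$ of largest order. Then the $k[C_G(V)]$--module $M(V)$ has a visible summand with vertex $R$.
\end{lem}

\begin{proof} Let $Q$ be a $p$--subgroup containing $R$ with $M(Q) \neq 0$. By (B2), $Q$ is conjugate into $P$, so the choice of $V$ gives $|C_Q(V)| \leq |R|$. Thus
\begin{equation} \label{centric}
 R<Q \text{ and } M(Q) \neq 0 \quad \text{imply} \quad C_Q(V)=R.
\end{equation}

We show by downward induction that $M(Q)^{C_G(Q)} \neq 0$ whenever $R<Q<P$. For $Q=P$ this holds because $M(P)=\PP(U)$ contains $U$. For $Q \neq P$, put
$$ Q'=N_P(Q) \quad \text{and} \quad L=Q'C_G(Q).$$
We will apply (B5) to the module $M(Q)$ for $L/Q$, at the subgroup $Q'/Q$. The Brauer quotient there is $M(Q')$.

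First, $M(Q')$ is projective over $N_L(Q')/Q'$. Indeed, a $p$--subgroup $Q''$ of $L$ containing $Q'$ equals $Q'C_{Q''}(Q)$. If $M(Q'') \neq 0$, then (\ref{centric}) gives $C_{Q''}(Q)<R$, so $Q''=Q'$.

Second, $M(Q')$ has a nonzero vector fixed by $N_L(Q')$. To see this, let $c \in C_G(Q)$ normalize $Q'$. By (\ref{centric}),
$$[c,Q']<C_{Q'}(Q)<R<Q.$$
So $c$ acts trivially on both $Q$ and $Q'/Q$, and induces an automorphism of $Q'$ of $p$--power order. It follows that $N_L(Q')/C_G(Q')$ is a $p$--group. This group acts on $M(Q')^{C_G(Q')}$, which is nonzero by induction, and so fixes a nonzero vector.

Now (B5) gives $M(Q)^L \neq 0$, and the induction is complete.

Put $C=C_G(V)$. We have $M(V)(R)=M(R)$, and this is projective over $N_C(R)/R$ by (\ref{centric}). It has nonzero fixed points under the normal subgroup $C_C(R)=C_G(R)$. So it has an irreducible submodule $U'$ on which $C_C(R)$ acts trivially. Then $\PP(U')$, which is also the injective hull of $U'$, is a summand of $M(R)$. Apply (B3).
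\end{proof}

\subsection{Modules with $p$--central vertex}

Let $C$ be a group with a central elementary abelian $p$--subgroup $V$, and let $R<C$ be a $p$--subgroup with $\Omega_1(R)=V$. For $V<Q<R$, let $A_Q<Aut_0(Q)$ be the group of automorphisms induced by $N_C(Q)$. If the $k[C]$--module $M_{Q,U}$ is visible, then $U$ is an irreducible $k[A_Q]$--module. For $p=2$ it has a length $\ell(U)$, computed for the pair $(Q,A_Q)$. For odd $p$ put $\ell(U)=0$.

\begin{prop} \label{central prop} If $M_{R,U}$ is visible, then the least $d$ with $H^d(C;M_{R,U}) \neq 0$ is $\ell(U)$.
\end{prop}

\begin{proof} If $p$ is odd, $A_R$ is a $p$--group \cite[Theorem 5.3.10]{gor}. So $U$ is trivial, and (B5) gives a nonzero fixed vector. Assume from now on that $p=2$.

\smallskip
{\em Step 1: a lower bound.} Let $V<Q<R$, and let $M_{Q,U'}$ be visible. By (B3) and Shapiro's lemma, $H^i(C;M_{Q,U'})$ is a summand of
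$$ H^i(N_C(Q);\PP(U')) = \Hom_{N_C(Q)/Q}\big(\PP(U'^*),H^i(Q)\big).$$
So Proposition \ref{first occurrence prop} shows that
\begin{equation} \label{lower bound}
 H^i(C;M_{Q,U'})=0 \quad \text{for } i<\ell(U').
\end{equation}
Put $d=\ell(U)$. It remains to prove that $H^d(C;M_{R,U}) \neq 0$.

\smallskip
{\em Step 2: an induced module.} Let $\bar O$ be the group of odd order attached to $(R,A_R)$. Choose a subgroup $O<N_C(R)$ that is minimal among those mapping onto $\bar O$. The kernel of $O \ra \bar O$ lies in the Frattini subgroup of $O$, so $O$ has odd order.

Write $U=U_\chi$, and regard $\chi$ as a character of $RO$ that is trivial on $R$. Let $X = \Ind_{RO}^C \chi$. This is a summand of $k[C/R]$. Proposition \ref{first occurrence prop}, applied to $U^*$, gives
$$ H^d(C;X) = (H^d(R) \otimes \chi)^O \neq 0.$$
So $X$ has an indecomposable summand $M_{Q,U'}$ with nonzero $H^d$. It is visible by Lemma \ref{invisible lemma}. As $V$ acts trivially on $X$, we have $V<Q$ by (B2). We will show that this summand is $M_{R,U}$.

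A coset $cRO$ is fixed by $Q$ exactly when $Q<cRc^{-1}$. Thus $X(Q)$ is a sum, over the $N_C(Q)$--orbits of these cosets, of modules induced from conjugates of $\chi$. By (B3), $\PP(U')$ is a summand of one of them. After conjugating $(Q,U')$, we may assume that $Q<R$ and that $\PP(U')$ is a summand of $\Ind_L^{N_C(Q)} \chi$, where $L=N_{RO}(Q)$.

The composite $\Ind_L^{N_C(Q)} \chi \ra \PP(U') \ra U'$ is nonzero. So there is a $\chi$--eigenvector for $L$ in $\PP(U')$ with nonzero image in $U'$. In particular,
\begin{equation} \label{contains chi}
 U' \text{ contains a $\chi$--eigenvector for } L.
\end{equation}
This eigenvector of $\PP(U')$ is fixed by the $2$--group $N_R(Q)/Q$, over which $\PP(U')$ is free, so it is a trace. Hence the sum of the elements of $N_R(Q)/Q$ acts nontrivially on $U'$. That sum would act as zero if some nontrivial element acted trivially. Therefore
\begin{equation} \label{faithful}
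 N_R(Q)/Q \text{ acts faithfully on } U'.
\end{equation}

If $Q=R$, then $L=RO$. By (\ref{contains chi}) and Lemma \ref{length lemma}(b), $U' \simeq U$, and we are done.

\smallskip
{\em Step 3: the vertex is not smaller.} Suppose that $Q \neq R$, and let $N=[R,O]$. By Lemma \ref{coprime lemma}, $[N,Q]<V$. So $N$ normalizes $Q$ and acts trivially on $Q/V$. By Lemma \ref{length lemma}(b) it acts trivially on $U'$, and (\ref{faithful}) gives $N<Q$.

It follows that $O$ normalizes $Q$, so $O<L$. Also, as $R=NC_R(O)$ and $N_R(Q) \neq Q$, there is an element $g \in N_R(Q) \setminus Q$ that centralizes $O$.

Let $\bar O'$ be the group of odd order attached to $(Q,A_Q)$. The group $O$ maps into $\bar O'$. By (\ref{contains chi}), $U'=U_\psi$ for a character $\psi$ of $\bar O'$ that restricts to $\chi$ on $O$. By (\ref{lower bound}), $\ell(\psi) \leq d$. So
$$ \psi = \eta_1 \cdots \eta_j$$
with $j \leq d$, where the $\eta_i$ are weights of $(Q,A_Q)$.

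The restriction of $\eta_i$ to $O$ occurs in an $O$--invariant section of $R$. By Proposition \ref{structure prop}(b), it is either trivial or a weight of $(R,A_R)$. Since $\ell(\chi)=d$, none of these restrictions is trivial.

Now $g$ fixes or inverts each $\eta_i$. It cannot invert $\eta_i$, because it centralizes $O$, on which $\eta_i$ is nontrivial and of odd order. So $g$ fixes $\psi$. By Lemma \ref{length lemma}(c), $g$ acts trivially on $U'$. This contradicts (\ref{faithful}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{module thm}] By Lemma \ref{invisible lemma}, either hypothesis implies that $M$ has a visible summand $M_{P,U}$. Choose $V$ and $R=C_P(V)$ as in Lemma \ref{descent lemma}. As $V$ has maximal rank in $P$, we have $\Omega_1(R)=V$. The $k[C_G(V)]$--module $M(V)$ has a visible summand $M_{R,U'}$. By Proposition \ref{central prop}, $H^d(C_G(V);M(V)) \neq 0$ for $d=\ell(U')$. By Lemma \ref{length lemma}(a),
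$$ d \leq \delta(R) \leq \min\{\delta(G),\rk(V)\}. \qedhere$$
\end{proof}

\section{Proof of Theorems \ref{fusion thm} and \ref{hom thm}} \label{fusion section}

We need two properties of the exact functor $T_V$ of J.~Lannes. First, an unstable module $M$ lies in $\Nil_{n+1}$ if and only if $T_VM$ vanishes in degrees at most $n$ for all $V$ \cite[Chapter 6]{schwartz}. Second, there is a natural isomorphism \cite{lannes}
$$ T_VH^*(G) \simeq \prod_{\rho \in \Rep(V,G)} H^*(C_G(\rho(V))),$$
where $\Rep(V,G)$ is the set of conjugacy classes of homomorphisms.

Thus $\phi: H \ra G$ induces an isomorphism modulo $\Nil_{n+1}$ if and only if two things hold for all $V$. The map $\Rep(V,H) \ra \Rep(V,G)$ is bijective, and the maps between corresponding centralizers induce isomorphisms on $H^d$ for $d \leq n$.

\begin{proof}[Proof of Theorem \ref{fusion thm}] If (a) holds, restriction is an isomorphism by the stable elements formula, so (b) holds. The description just given shows that (b) implies (c).

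Assume (c). The index is prime to $p$, so $k[G/H]=k \oplus M$, with $M$ a $p$--permutation module. For any $p$--subgroup $Q$,
$$ k[(G/H)^Q] = k \oplus M(Q).$$
If $Q<H$, then $H$ controls the fusion of $Q$ exactly when $C_G(Q)$ is transitive on $(G/H)^Q$. This happens exactly when $M(Q)^{C_G(Q)}=0$.

So if (a) fails, Theorem \ref{module thm} gives $V$ and $d \leq \min\{\delta(G),\rk(V)\}$ with $H^d(C_G(V);M(V)) \neq 0$. After conjugating, we may assume that $V<H$. As $H$ controls the fusion of $V$, we have $(G/H)^V = C_G(V)/C_H(V)$. Shapiro's lemma gives
$$ H^d(C_H(V);k) = H^d(C_G(V);k) \oplus H^d(C_G(V);M(V)),$$
where the first summand is the image of restriction. This contradicts (c).
\end{proof}

Corollary \ref{fusion cor} follows, since $\delta(G) \leq r$, and $\delta(G)=0$ when no $G_t$ embeds in $G$.

\begin{proof}[Proof of Theorem \ref{hom thm}] As $\Rep(\Z/p,H) \ra \Rep(\Z/p,G)$ is injective, $\ker \phi$ has order prime to $p$. Dividing by it does not change cohomology, so we may assume that $H<G$. By surjectivity on $\Rep$, there is $V<H$ of rank $\rk(G)$. Put $C=C_G(V)$ and $D=C_H(V)$. By injectivity on $\Rep$, we have $(G/H)^V = C/D$, and so
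$$ |G:H| \equiv |C:D| \pmod p.$$

Let $Q<C$ be a $p$--subgroup. Then $QV$ is $p$--central with $\Omega_1(QV)=V$. We claim that $Aut_0(QV)$ is a $p$--group. For odd $p$ this is \cite[Theorem 5.3.10]{gor}. For $p=2$, no $G_t$ embeds in $QV$, so the claim follows from Proposition \ref{structure prop}(a),(c).

Thus $N_C(Q)/C_C(Q)$ is always a $p$--group, and $C$ has a normal $p$--complement by the theorem of Frobenius. As $H^1(C) \ra H^1(D)$ is injective, $D$ maps onto the largest $p$--quotient of $C$. So $|C:D|$ is prime to $p$, and hence so is $|G:H|$. Now apply Theorem \ref{fusion thm}.
\end{proof}

\section{Examples} \label{examples section}

\begin{ex} The following pair is taken from \cite[\S 4]{bgh}. Let $P=Q_8^r$ and $O=(\Z/3)^r$, and put $G=P \rtimes O = SL_2(3)^r$. Let $\chi$ be the product of nontrivial characters of the $r$ factors of $O$, and let $H=P \rtimes \ker \chi$. Then $\delta(G)=\rk(G)=r$, and $H$ does not control $2$--fusion.

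All involutions of $G$ are central. After extending scalars, the cokernel of restriction is the sum of the eigenspaces of $\chi$ and $\chi^{-1}$ in $H^*(P;k)$. These characters have length $r$. By Proposition \ref{first occurrence prop} and the criterion of \S\ref{fusion section}, the cokernel lies in $\Nil_r$. So Corollary \ref{fusion cor}(a) is sharp.

The same group shows that Corollary \ref{layer cor} is sharp. Choose an irreducible $\F_2[Out(P)]$--module $S$ in which $\chi$ occurs. Its restriction to the normal subgroup $Out_0(P)$ is a sum of conjugates of an irreducible containing $\chi$. None of these occurs in $H^d(P)$ for $d<r$. With $V = \Omega_1(P)$, we have $\bar R_dH^*(P) \simeq H^*(V) \otimes P_VH^d(P)$ \cite[Proposition 7.2]{kuhn}, and $Out_0(P)$ acts trivially on $H^*(V)$. So $e_S\bar R_dH^*(P)=0$ for $d<r$.
\end{ex}

\begin{ex} The group $G_t$ has an automorphism of order $2^t+1$ fixing its involutions, which are central \cite[Example 2.4]{kuhn}. So $G_t < G_t \rtimes \Z/(2^t+1)$ induces an $F$--isomorphism, and does not control $2$--fusion. By Corollary \ref{fusion cor}(b), every other example of this kind has some $G_t$ as a subgroup.
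\end{ex}

\begin{ex} \label{index example} The inclusion $\Z/p<\Z/p^2$ is an $F$--isomorphism. So $\Nil_2$ cannot be replaced by $\Nil_1$ in Theorem \ref{hom thm}.

Now let $p=2$, and consider $SL_2(3)<SL_2(7)$, which has index $14$. Each group has a single involution, and has $H^1=H^2=0$. So restriction is an isomorphism modulo $\Nil_3$, although $\delta(SL_2(7))=1$. Thus the hypothesis on the index cannot be dropped from Theorem \ref{fusion thm}, nor the hypothesis on the groups $G_t$ from Theorem \ref{hom thm}.
\end{ex}

\end{document}
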